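# Dark matter from many-particle black holes in the hot big bang

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plasma close to the Planck temperature forms microscopic black holes, whose evaporation can supply the dark matter. Existing calculations of this abundance apply the hoop conjecture to pairs of particles. Here we apply it to any number of particles and sum the resulting series. At low temperature the two-body abundance is multiplied by a factor that we determine to within a factor of five for every threshold mass $M_{\min}$. It is 3–10 for $M_{\min}=M_{\rm Pl}$ and exceeds $3\times10^{21}$ for the semiclassical choice $M_{\min}=4M_{\rm Pl}$. We also derive a lower bound on the yield at finite temperature. For $M_{\min}=4M_{\rm Pl}$ it exceeds the two-body yield by 17–18 orders of magnitude and lowers the required reheating temperature by a factor of 1.6–2.1. This opens a range $1~{\rm TeV}\lesssim m_{dm}\lesssim10^{16}$ GeV in which the black holes are both semiclassical and small enough to fit inside the cosmological horizon. The two-body calculation has no such range. Graviton-mediated freeze-in, if present, still dominates at these masses.

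---

***Introduction*** — Cosmological data fix the dark matter density to about one percent [1], but reveal neither its origin nor the reheating temperature $T_{\rm RH}$ at which the radiation era began. Since dark matter has only been seen through gravity, it is natural to ask whether gravity alone could have made it.

Friedlander, Song and Vincent (FSV) [2] showed that it could if $T_{\rm RH}$ was high enough. By the hoop conjecture [3], rare collisions in the plasma form black holes above some threshold mass $M_{\min}$, and their Hawking radiation [4] contains every stable species. FSV take $M_{\min}=M_{\rm Pl}$ as their standard case and $M_{\min}=4M_{\rm Pl}$ as the case in which semiclassical physics can be trusted. Collisional production has also been studied in Refs. [5–9]. All of these calculations start from two incoming particles.

Here, we show that two-body collisions are a minority of the formation events once $M_{\min}\gtrsim M_{\rm Pl}$. The Boltzmann cost of an energy $M$ is $e^{-M/T}$ however that energy is shared, and there are far more ways to share it among many particles than among two.

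The idea that collective thermal fluctuations form black holes is due to Piran and Wald [10], who gave an order-of-magnitude rate for radiation in a box. It was revisited in Ref. [11] and mentioned in connection with Planck relics in Ref. [7]. The leading entropic exponent in Eq. (5) below is theirs. It does not by itself fix an abundance, because the prefactor changes the answer by many orders of magnitude. The nucleation process of Gross, Perry and Yaffe [12] is distinct. It gives holes of mass $M_{\rm Pl}^2/8\pi T$, which is only about $M_{\rm Pl}$ at the temperatures relevant here.

We add three results to this work. The first is the $N$-body rate, including its prefactor, for every $N$. The second is a finite-temperature bound on the dark matter yield that is free of double counting. Both use only the physical assumptions of FSV. The third concerns holes that grow after birth by absorbing particles, for which we find an exponent parametrically larger than that of Piran and Wald.

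We set $c=\hbar=k_B=1$ and $M_{\rm Pl}=G^{-1/2}=1.22\times10^{19}$ GeV.

***Many-particle formation of black holes in the primordial plasma*** — As in FSV, the plasma is a Maxwell–Boltzmann gas with $g_*=106.75$ massless degrees of freedom, spacetime is flat on the scale of a collision, and black hole spin and charge are ignored. We use the hoop conjecture in the following form. *A set of particles of invariant mass $M\ge M_{\min}$ forms a black hole of mass $M$ if, at some instant, it fits in a ball of radius $r_h=2M/M_{\rm Pl}^2$.* Instants refer to the plasma frame, in which the holes are slow, with $v^2\sim T/M$.

For two particles this is the FSV criterion of an impact parameter below $2r_h$. At $T\ll M$ it gives their rate per unit volume,

$$\frac{d\Gamma_2}{dM}=\frac{g_*^2M^{11/2}T^{3/2}}{2\sqrt2\,\pi^{5/2}M_{\rm Pl}^4}\,e^{-M/T}.\tag{1}$$

The weight of $N$ particles is controlled by

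$$\xi=\frac{2g_*}{3\pi}\left(\frac{M_{\min}}{M_{\rm Pl}}\right)^6,\qquad \tau_N=\frac{2\,(4N-4)!\;\xi^{N-2}}{N!\,(2N-1)!\,(2N-2)!\,(3N-4)!}.\tag{2}$$

In Supp. Mat. I we show that, as $T/M_{\min}\to0$, the total formation rate $\Gamma$ obeys

$$\frac{\Gamma}{\Gamma_2}\to\mathcal K=1+\sum_{N\ge3}\frac{N(N-1)}{4}\,b_N\,v_N\,\tau_N .\tag{3}$$

Here $b_N$ is a geometric factor, and $v_N$ is the mean speed at which the smallest ball containing the particles changes radius. They satisfy

$$b_N=3N-2+\frac{3\pi^2}{32}(N-1)(N-2),\qquad \frac{\mu_N}{12}\le v_N\le\sqrt{\frac{\mu_N}{6}},\qquad \mu_N=\frac{4N-2}{4N-5}.\tag{4}$$

Since $\mu_N>1$, the two bounds differ by less than $\sqrt{24}<5$. This fixes $\mathcal K$ to within a factor of five for every $M_{\min}$. Table I gives its values, together with the sum $\mathcal Z=\sum_{N\ge2}\tau_N$ needed below.

**Table I.** Many-particle enhancement in the Standard Model plasma.

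| $M_{\min}/M_{\rm Pl}$ | $\xi$ | dominant $N$ | $\mathcal Z$ | $\mathcal K$ |
|---|---|---|---|---|
| 1 | 22.65 | 3 | 2.03 | 3.1–10.2 |
| 2 | 1450 | 7 | $6.92\times10^{3}$ | $(2.0\text{–}9.6)\times10^{5}$ |
| 3 | $1.651\times10^4$ | 11 | $1.46\times10^{10}$ | $(3.8\text{–}19)\times10^{12}$ |
| 4 | $9.279\times10^4$ | 17 | $2.38\times10^{18}$ | $(3.1\text{–}16)\times10^{21}$ |

For large $N$, $\tau_{N+1}/\tau_N\simeq16\xi/27N^4$. The sum therefore peaks near $N=(16\xi/27)^{1/4}$, and at large $\xi$

$$\ln\mathcal K=4\left(\frac{16\xi}{27}\right)^{1/4}+O(\ln\xi)\simeq7.7\left(\frac{M_{\min}}{M_{\rm Pl}}\right)^{3/2}.\tag{5}$$

This is the entropy of a gas of energy $M_{\min}$ confined within its own horizon radius, as expected from Ref. [10]. Additional light species increase this exponent in proportion to $g_*^{1/4}$.

***Relic abundance of dark matter*** — A hole of mass $M$ emits

$$N_{dm}=\frac{4\pi g_{dm}\beta_{dm}}{\alpha_{\rm tot}}\frac{M^2}{M_{\rm Pl}^2}\tag{6}$$

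dark matter particles, provided $m_{dm}$ is well below the Hawking temperature $T_H=M_{\rm Pl}^2/8\pi M$ [2]. Here $g_{dm}$ counts their degrees of freedom, $\alpha_{\rm tot}=2.77$, and $\beta_{dm}=6.10\times10^{-3}$ for a spinor.

At low temperature, production is confined to threshold for every $N$. The FSV relic density is then simply multiplied by $\mathcal K$, as is their density of stable remnants (Planckeons).

For large $M_{\min}$, the relevant temperatures are too high to rely on this limit, since one hole may contain several qualifying sets of particles. We avoid the problem by dividing space at reheating into disjoint balls and counting at most one hole in each. With $x=M_{\min}/T_{\rm RH}$, Supp. Mat. II gives the ratio of black hole number density to entropy density as

$$\boxed{\;\frac{n_\bullet}{s}\ \ge\ \frac{15}{16\pi^{5/2}}\;\xi\,\mathcal Z\,\sqrt x\;\exp\!\left(-x-\frac{16\xi}{x^3}\right).\;}\tag{7}$$

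No expansion in $1/x$ is made, and holes formed after reheating are left out.

Absorption of plasma can only increase $N_{dm}$, because it slows the mass loss and the hole must still pass through every lower mass. If comoving entropy is conserved, as FSV assume, then

$$\Omega_{dm}h^2\ \ge\ 0.12\;\frac{m_{dm}\,N_{dm}(M_{\min})\,n_\bullet/s}{4.37\times10^{-10}~{\rm GeV}}.\tag{8}$$

Equations (7) and (8) give an upper limit on the reheating temperature needed to make the dark matter. Table II compares it with the two-body value. Lowering the threshold only adds formation channels, so the limits for particle dark matter also hold for every $M_{\min}<4M_{\rm Pl}$.

**Table II.** Reheating temperature giving $\Omega_{dm}h^2=0.12$ for $M_{\min}=4M_{\rm Pl}$ and a spinor with $g_{dm}=1$. The last row is for Planckeons of mass $M_{\min}$. The gain is the ratio of our bound to the two-body yield, both evaluated at our temperature. $H$ is the Hubble rate at reheating.

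| $m_{dm}$ (GeV) | $T_{\rm RH}/M_{\rm Pl}$, two-body | $Hr_h$ | $T_{\rm RH}/M_{\rm Pl}$, this work | $Hr_h$ | gain |
|---|---|---|---|---|---|
| $10^3$ | 0.111 | 1.68 | $\le0.0517$ | 0.37 | $3\times10^{17}$ |
| $10^6$ | 0.0925 | 1.17 | $\le0.0470$ | 0.30 | $6\times10^{17}$ |
| $10^9$ | 0.0794 | 0.87 | $\le0.0432$ | 0.26 | $1\times10^{18}$ |
| $10^{12}$ | 0.0696 | 0.66 | $\le0.0400$ | 0.22 | $1\times10^{18}$ |
| $10^{15}$ | 0.0620 | 0.53 | $\le0.0373$ | 0.19 | $2\times10^{18}$ |
| Planckeon | 0.0524 | 0.38 | $\le0.0336$ | 0.15 | $2\times10^{18}$ |

***A semiclassical window*** — The lower temperature matters because a black hole must fit inside the Universe in which it forms. In the McVittie geometry [13], the apparent horizons solve $1-r_h/r-H^2r^2=0$. Separate black hole and cosmological horizons exist only if

$$Hr_h<\frac{2}{3\sqrt3}\simeq0.385 .\tag{9}$$

With $H=17.15\,T_{\rm RH}^2/M_{\rm Pl}$ and $M_{\min}=4M_{\rm Pl}$, this requires $T_{\rm RH}<0.053M_{\rm Pl}$.

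At that temperature, the two-body yield of our benchmark spinor is sufficient only for $m_{dm}>4\times10^{19}$ GeV, which is above the Planck mass. The semiclassical two-body scenario therefore violates Eq. (9) throughout its mass range. For $m_{dm}\lesssim10^7$ GeV, its holes are larger than the Hubble radius.

Equation (7) gives a sufficient yield at the same temperature for $m_{dm}\gtrsim200$ GeV. Leaving a margin at this end, and requiring $m_{dm}\ll T_H$ at the other, we obtain the window $1~{\rm TeV}\lesssim m_{dm}\lesssim10^{16}$ GeV. For $M_{\min}=3M_{\rm Pl}$, the lightest mass compatible with Eq. (9) falls from $10^9$ GeV to $0.4$ GeV. Supp. Mat. IV discusses how the window depends on the hoop radius.

***Growth by absorption*** — FSV also interpret a large threshold as a conservative choice, in which lighter holes form but only those above a mass $M_*$ are counted. A light hole can then reach $M_*$ through a rare run of absorptions. In a static bath, such a history is the time reverse of evaporation (see Ref. [14]). In cosmology it must also outrun the cooling of the plasma.

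Supp. Mat. III sums these histories in a kinetic model that neglects recoil. Let $n_2$ be the two-body density for threshold $M_*$. As $M_*\to\infty$ at fixed $M_{\min}$ and fixed $z\simeq125\,T_{\rm RH}M_*^2/M_{\rm Pl}^3$, we find

$$\ln\frac{n_\bullet(M\ge M_*)}{n_2}\ \ge\ \frac{4\pi M_*^2}{M_{\rm Pl}^2}\;{}_2F_1\!\left(\tfrac13,1;\tfrac32;-z\right)\,[1-o(1)].\tag{10}$$

This exponent grows as $M_*^2$, whereas that of Eq. (5) grows as $M_*^{3/2}$. For slow cooling, $z\to0$, it becomes the full Bekenstein–Hawking entropy.

The finite-mass version is Eq. (S14). For $M_{\min}=M_{\rm Pl}$, $M_*=2M_{\rm Pl}$ and $T_{\rm RH}=0.025M_{\rm Pl}$, it gives an enhancement of about $10^5$, compared with $3\times10^3$ from Eq. (7). We do not use this channel in Table II.

***Freeze-in via gravitons*** — Tree-level graviton exchange produces dark matter at a rate proportional to $T^8/M_{\rm Pl}^4$ [15]. If that description holds at these temperatures, it overproduces the particles in Table II, just as it does in the two-body scenario above about an MeV [2]. Our results do not remove this caveat. The Planckeon result needs no new light particle and is not subject to it. The temperatures in Table II also remain above those allowed by single-field slow-roll inflation.

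***Conclusions*** — We have shown that the two-body rate used in hot big bang black hole production is the first term of a series. Higher terms already dominate at $M_{\min}=M_{\rm Pl}$, and they dominate overwhelmingly in the semiclassical regime. Including them allows holes of mass $4M_{\rm Pl}$ to produce the dark matter while fitting inside the cosmological horizon, with no assumption beyond those of the two-body calculation.

These results are conditional on the hoop conjecture, and at finite temperature they are lower bounds. A sharp prediction will require the collapse threshold for ten to twenty particles in an expanding background, which is a problem for numerical relativity.

---

# Supplementary Material

We set $M_{\rm Pl}=1$ and $g=g_*$. The particles form a Poisson process of intensity $g\,e^{-p/T}d^3x\,d^3p/(2\pi)^3$ and move on straight lines with unit velocities $\hat n_i$.

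## I. Black hole production rate

**Rate of qualifying sets.** Let $R(t)=\min_{\vec c}\max_i|\vec x_i+\hat n_it-\vec c\,|$ be the radius of the smallest ball containing $N$ given particles. It is the partial minimum of a jointly convex function, so it is convex in $t$. It diverges as $|t|\to\infty$ unless all the velocities coincide. Almost every set that reaches $R\le r$ therefore crosses $R=r$ exactly twice.

Write $E$, $\vec P$ and $M$ for the total energy, momentum and invariant mass, and let $r=2M$. The rate of qualifying sets per unit volume is

$$\Gamma_N=\frac{g^N}{N!}\int\prod_i\frac{d^3p_i}{(2\pi)^3}\,e^{-E/T}\,\Theta(M-M_{\min})\,F_N,\qquad F_N=\frac12\int d^3x_2\cdots d^3x_N\;\delta(R-r)\,|\dot R|.\tag{S1}$$

**Position integral.** The condition $R\le r$ says that the $N$ balls of radius $r$ centred on the particles have a common point. The measure $A_N$ of such configurations, with $\vec x_1$ fixed, is given by the iterated principal kinematic formula [16]. For balls of volume $V$, area $S=4\pi r^2$ and integrated mean curvature $C=4\pi r$, it reads

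$$A_N=NV^{N-1}+N(N-1)\frac{SC}{4\pi}V^{N-2}+N(N-1)(N-2)\frac{\pi S^3}{384}V^{N-3}=Nb_NV^{N-1}.\tag{S2}$$

As a check, $A_2=8V$ is the volume of a ball of radius $2r$. Differentiating with respect to $r$ gives

$$F_N=\frac{3N(N-1)}{2r}\,b_NV^{N-1}\langle|\dot R|\rangle,\tag{S3}$$

where the average is over positions with $R=r$.

**Crossing speed.** Almost surely, at most four particles lie on the smallest enclosing sphere, and its centre lies in their convex hull. Let $\hat u_i$ be the unit vector from the centre to particle $i$. There are then weights $\lambda_i\ge0$, zero for interior particles, such that $\sum\lambda_i=1$ and $\sum\lambda_i\hat u_i=0$.

Each particle on the sphere obeys $\dot R=\hat u_i\cdot(\hat n_i-\dot{\vec c}\,)$. Summing with the weights eliminates $\dot{\vec c}$:

$$\dot R=\sum_i\lambda_i\,\hat u_i\cdot\hat n_i,\qquad |\dot R|\le1 .\tag{S4}$$

We also have $\lambda_i=|\sum_{j\ne i}\lambda_j\hat u_j|\le1-\lambda_i$, so $\lambda_i\le1/2$. Since at most four weights are nonzero, $\Lambda\equiv\langle\sum\lambda_i^2\rangle$ lies between $1/4$ and $1/2$.

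At fixed velocities, the measure on positions is invariant under rotations and permutations. Together with $\sum\lambda_i\hat u_i=0$, this implies that $\langle\lambda_i\lambda_j\hat u_i^a\hat u_j^b\rangle$ equals $\delta^{ab}\Lambda/3N$ for $i=j$, and $-\delta^{ab}\Lambda/[3N(N-1)]$ otherwise. Hence

$$\langle\dot R^2\rangle=\frac{\Lambda}{3N(N-1)}\sum_{i\ne j}(1-\hat n_i\cdot\hat n_j).\tag{S5}$$

**Momentum integral.** Define $\Omega_N(E,\vec P)=\int\prod d^3p_i\,\delta(E-\sum p_i)\,\delta^3(\vec P-\sum\vec p_i)$. For a timelike vector $(\beta_0,\vec\beta)$, write $B=\beta_0^2-\vec\beta^2$. Then

$$\int d^3p\;(1,\hat n)\,e^{-\beta_0p+\vec\beta\cdot\vec p}=\frac{8\pi(\beta_0,\vec\beta)}{B^2},$$

so the Laplace transform of $\Omega_N$ is $(8\pi\beta_0)^NB^{-2N}$. The transform of $(E^2-P^2)^{k-2}$ on the forward cone is $\pi2^{2k-1}(k-1)!\,(k-2)!\,B^{-k}$ [17]. Taking $k=2N$ gives the known result [18]

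$$\Omega_N=\frac{(\pi/2)^{N-1}}{(2N-1)!\,(2N-2)!}\;\partial_E^N(E^2-P^2)^{2N-2}.\tag{S6}$$

In terms of $E_\pm=E\pm P$, the derivative is a homogeneous symmetric polynomial of degree $3N-4$ with positive coefficients. We apply the arithmetic–geometric mean inequality to each symmetric pair of terms and use $E_+E_-=M^2$. This yields

$$\Omega_N(E,\vec P)\ \ge\ \Omega_N(M,\vec0)=\left(\frac\pi2\right)^{N-1}w_NM^{3N-4},\qquad w_N=\frac{(4N-4)!}{(2N-1)!\,(2N-2)!\,(3N-4)!}.\tag{S7}$$

Inserting a factor $1-\hat n_1\cdot\hat n_2$ changes the transform to $(8\pi)^N\beta_0^{N-2}B^{-(2N-1)}$. Inverting with $k=2N-1$ and dividing by $\Omega_N$, we find that the mean of this factor at $\vec P=0$ is

$$\frac{4(2N-1)(2N-2)}{(4N-4)(4N-5)}=\mu_N .$$

Let $v_N$ be the mean of $|\dot R|$ over positions and over momenta with $\vec P=0$. By Eq. (S5), the corresponding mean of $\dot R^2$ is $\Lambda\mu_N/3$. Because $|\dot R|\le1$, the Cauchy–Schwarz inequality gives

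$$\frac{\mu_N}{12}\le\frac{\Lambda\mu_N}{3}\le v_N\le\sqrt{\frac{\Lambda\mu_N}{3}}\le\sqrt{\frac{\mu_N}{6}},$$

which is Eq. (4). For $N=2$, $\dot R$ is the cosine of an isotropically distributed angle, so $v_2=1/2$ exactly.

**Low-temperature limit.** The integral over total momentum is

$$\int dE\,d^3P\;\delta\big(\sqrt{E^2-P^2}-M\big)\,e^{-E/T}=4\pi M^2TK_1(M/T)\ \ge\ (2\pi MT)^{3/2}e^{-M/T}.\tag{S8}$$

The inequality follows from $K_1\ge K_{1/2}$ and becomes an equality as $T/M\to0$. In that limit $P/M\to0$, so

$$\frac{d\Gamma_N}{dM}\simeq\frac{w_NM^{3N-4}}{N!}\left(\frac{g}{8\pi^3}\right)^N\left(\frac{\pi V}{2}\right)^{N-1}\frac{3N(N-1)}{2r}\,b_Nv_N\,(2\pi MT)^{3/2}e^{-M/T}.\tag{S9}$$

For $N=2$ this reproduces Eq. (1), including its coefficient. At threshold $gVM^3/16\pi^2=\xi$, and $\tau_N=2w_N\xi^{N-2}/N!$. The ratio $\Gamma_N/\Gamma_2$ therefore tends to the $N$th term of Eq. (3).

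Throughout this limit we restrict $M$ to lie below a fixed cutoff. Some cutoff is necessary, since in flat space any sufficiently large region satisfies the hoop criterion. Equation (S6) gives $\Omega_N\le(\pi/2)^{N-1}w_N(2E)^{3N-4}$, so the sum over $N$ grows more slowly than any exponential of $E$. The limit can thus be taken term by term, and the result is independent of the cutoff.

It remains to check that distinct sets give distinct holes. As $T\to0$, the counted sets have $M-M_{\min}=O(T)$, while the energies of their members have a distribution independent of $T$. With probability tending to one, removing any member lowers the mass below threshold by much more than $T$. A second qualifying set that overlaps the first must then be of one of two kinds:

1. It contains the whole first set and a nearby thermal particle. This has probability $O(T^3)$.
2. It replaces a member with other particles whose total energy is much greater than $T$. This is Boltzmann suppressed.

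Both probabilities vanish in the limit, which establishes Eq. (3).

## II. Abundance at finite temperature

Set $T=T_{\rm RH}$ and $r=2M_{\min}$. Fill space with disjoint balls of radius $r$ in a face-centred cubic packing, which has $1/(4\sqrt2\,r^3)$ balls per unit volume. Their contents are independent, and the mean number of particles in each is

$$\nu=\frac{gVT^3}{\pi^2}=\frac{16\xi}{x^3}.$$

If the contents of a ball have invariant mass $M\ge M_{\min}$, then $r\le r_h(M)$ and they satisfy the hoop criterion. The probability of this event is exactly

$$\mathcal P=e^{-\nu}\sum_{N\ge2}\frac1{N!}\left(\frac{gV}{8\pi^3}\right)^N\int dE\,d^3P\;\Theta(M-M_{\min})\,e^{-E/T}\,\Omega_N .\tag{S10}$$

Different values of $N$ are mutually exclusive, so nothing is counted twice.

We now use Eqs. (S7) and (S8), together with

$$\int_{M_{\min}}^\infty dM\,M^{3N-5/2}e^{-M/T}\ \ge\ T\,M_{\min}^{3N-5/2}e^{-x}.$$

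Since $gV/8\pi^3=2\xi/\pi M_{\min}^3$, we obtain

$$\mathcal P\ \ge\ 2\sqrt{2\pi}\;\xi^2\mathcal Z\,x^{-5/2}e^{-x-\nu}.\tag{S11}$$

The entropy density $s=2\pi^2gT^3/45$ satisfies $sr^3=8\pi^3\xi/15x^3$. Dividing $n_\bullet\ge\mathcal P/(4\sqrt2\,r^3)$ by $s$ gives Eq. (7).

Restricting the mass integral to $M<M_{\min}+3T$ retains 95% of this bound, so it does not rely on heavier holes. Collapse of neighbouring balls is a relative correction of order $\mathcal P$, which is negligible in Table II. A merger would in any case increase $\sum M^2$, and hence the emitted dark matter.

## III. Absorption histories

Let $T$ and $H$ denote values at reheating, and measure time from that moment. With $\eta=H/T$,

$$\frac1{T(t)}=\frac{\sqrt{1+2Ht}}{T}\le\frac1T+\eta t .$$

Our kinetic model treats the hole as being at rest and uses the hoop cross section $\sigma=16\pi M^2$ for both absorption and emission. The hole absorbs energy $E$ at the rate $g\sigma E^2e^{-E/T(t)}dE/2\pi^2$. It emits at the total rate $g\sigma T_H^3/\pi^2=0.86\,T_H$, compared with $0.66\,T_H$ from the greybody factors in Ref. [2].

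We count only histories with no emission. The hole is born at time $t_1$ with mass $M_1$, at the rate (1). It passes through masses $M_1<\dots<M_k<M_*$ and first crosses $M_*$ at time $t_{k+1}$. These histories are mutually exclusive, and their weights can be bounded as follows.

- The Boltzmann factors for the energy up to $M_*$ multiply to at least $\exp[-M_*/T-\eta M_*t_1-\eta\sum_i(M_*-M_i)(t_{i+1}-t_i)]$.
- The probability that no other event occurs while the mass is $M_i$ is at least $\exp[-g\sigma(T_H^3+T^3)(t_{i+1}-t_i)/\pi^2]$.
- With $y=M_*-M_k$, integrating the last $E^2/2$ over the overshoot beyond $M_*$ gives at least $e^{-3Ht_{k+1}}(y^2T/2+yT^2+T^3)$. The exponential shifts $M_*$ to $\tilde M=M_*+3T$ in the time-dependent terms above.
- The factor $a^3T(t_1)^{3/2}$ in the comoving birth rate, where $a$ is the scale factor, never falls below its initial value.

Integrating over $t_1$ gives $1/\eta\tilde M$. Integrating over each waiting time gives a factor $\theta^3(M_i)E^2/2$ for the next absorption, where

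$$\theta^{-3}(M)=T_H^3+T^3+\frac{\pi\eta(\tilde M-M)}{16gM^2}.\tag{S12}$$

The sum over $k$ is generated by the function $\phi$ defined by

$$\phi(M)=\frac12\int_{M_{\min}}^MdM'\,(M-M')^2\,\theta^3(M')\left[M'^{11/2}+\phi(M')\right].$$

The leading two-body density for threshold $M_*$ is $n_2=(T/\eta M_*)\,d\Gamma_2/dM$, evaluated at $M_*$. Dividing by it gives

$$\frac{n_\bullet(M\ge M_*)}{n_2}\ \ge\ \frac{M_*}{\tilde M}\,\frac{\phi+T\phi'+T^2\phi''}{M_*^{11/2}}\bigg|_{M_*}\ \ge\ \frac{M_*}{\tilde M}\,\frac{3T\,Q(M_*)}{M_*^{11/2}},\tag{S13}$$

where $Q=(\phi\,\phi'\phi'')^{1/3}$. Because $\phi'''=\theta^3(M^{11/2}+\phi)\ge\theta^3\phi$, the arithmetic–geometric mean inequality also gives

$$\frac{Q'}{Q}=\frac13\left(\frac{\phi'}{\phi}+\frac{\phi''}{\phi'}+\frac{\phi'''}{\phi''}\right)\ge\theta .$$

The function $\theta$ increases with $M$, so $\phi'''\ge\theta_0^3M_{\min}^{11/2}$, where $\theta_0=\theta(M_{\min})$. Integrating three times shows that $Q\ge4\cdot12^{-1/3}\,\theta_0M_{\min}^{11/2}$ at $M_a=M_{\min}+2/\theta_0$. Provided $M_a\le M_*$, we conclude that

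$$\frac{n_\bullet(M\ge M_*)}{n_2}\ \ge\ 12^{2/3}\,\theta_0T\,\frac{M_*}{\tilde M}\left(\frac{M_{\min}}{M_*}\right)^{11/2}\exp\int_{M_a}^{M_*}\theta\,dM .\tag{S14}$$

Now let $M_*\to\infty$ at fixed $z=8\pi^4\eta M_*^2/g$, and put $q=M/M_*$. The prefactor contributes only $O(\ln M_*)$ to the logarithm, while $\theta/8\pi M\to[1+4zq(1-q)]^{-1/3}$. Using the symmetry $q\leftrightarrow1-q$,

$$\frac{1}{4\pi M_*^2}\int\theta\,dM\ \to\ \int_0^1\frac{dq}{[1+4zq(1-q)]^{1/3}}={}_2F_1\!\left(\tfrac13,1;\tfrac32;-z\right).$$

The last equality follows from $\int_0^1[4q(1-q)]^n\,dq=n!/(3/2)_n$. This establishes Eq. (10).

## IV. Analytic expressions and their accuracy

Table I follows from $\tau_2=1$ and

$$\frac{\tau_{N+1}}{\tau_N}=\frac{2\xi\,(4N-1)(4N-3)}{3(N+1)N(N-1)(2N+1)(3N-1)(3N-2)}.\tag{S15}$$

For $M_{\min}=4$, this gives $\tau_6=3.97\times10^{10}$, $\tau_{10}=3.59\times10^{15}$ and $\tau_{16}=4.81\times10^{17}$. Terms beyond $N=25$ are negligible.

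For the spinor in Table II, $N_{dm}=0.443$. Our temperatures solve

$$x+\frac{1.485\times10^6}{x^3}-\frac12\ln x=71.56+\ln\frac{m_{dm}}{\rm GeV}.\tag{S16}$$

The two-body temperatures follow from the full analytic abundance of FSV, expanded in $1/x$:

$$x-\frac32\ln x-\ln\left(1+\frac6x+\frac{34}{x^2}\right)=23.65+\ln\frac{m_{dm}}{\rm GeV}.\tag{S17}$$

For Planckeons, we set $N_{dm}=1$ and $m_{dm}=M_{\min}$.

Three physical uncertainties remain. The following are tests of sensitivity, not controlled error estimates.

1. **Hoop radius.** Replacing $r_h$ by $\kappa r_h$ in the criterion sends $\xi\to\kappa^3\xi$ in Eqs. (3) and (7). For $\kappa=1/2$, corresponding to a two-body cross section $\pi r_h^2$, we still find $\mathcal K>10^{11}$ at $M_{\min}=4$. The window then remains open above about $2\times10^{11}$ GeV.

2. **Expansion.** Like FSV, we use the flat-space criterion. Saini and Stojkovic [6] propose a two-body correction equivalent to $\kappa^2=\sqrt{1+4H^4r_h^4}-2H^2r_h^2$. Applying it to every $N$ moves the lower edge of the window from 200 GeV to about 30 TeV.

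3. **Localization.** At $M_{\min}=4$, the dominant particles have $pr_h\simeq2$, so treating them as points is marginal. The standard FSV case has $pr_h=1$. Keeping only $N\le10$, for which the mean $pr_h$ exceeds $\pi$, still leaves $\mathcal K>7\times10^{17}$.

## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] A. Friedlander, N. Song and A. C. Vincent, Phys. Rev. D **108**, L081301 (2023), arXiv:2303.07372.

[3] K. S. Thorne, in *Magic Without Magic*, ed. J. R. Klauder (Freeman, 1972).

[4] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[5] J. A. Conley and T. Wizansky, Phys. Rev. D **75**, 044006 (2007).

[6] A. Saini and D. Stojkovic, JCAP **05**, 071 (2018), arXiv:1711.06732.

[7] T. Nakama and J. Yokoyama, Phys. Rev. D **99**, 061303 (2019), arXiv:1811.05049.

[8] A. Barrau, K. Martineau, F. Moulin and J.-F. Ngono, arXiv:1906.09930.

[9] A. Friedlander, K. J. Mack, S. Schon, N. Song and A. C. Vincent, arXiv:2201.11761.

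[10] T. Piran and R. M. Wald, Phys. Lett. A **90**, 20 (1982).

[11] S. Fichet and P. Saraswat, arXiv:1909.02002, Sec. 5.2.

[12] D. J. Gross, M. J. Perry and L. G. Yaffe, Phys. Rev. D **25**, 330 (1982).

[13] G. C. McVittie, Mon. Not. R. Astron. Soc. **93**, 325 (1933); N. Kaloper, M. Kleban and D. Martin, Phys. Rev. D **81**, 104044 (2010).

[14] A. Aguirre, S. M. Carroll and M. C. Johnson, arXiv:1108.0417.

[15] M. Garny, A. Palessandro, M. Sandora and M. S. Sloth, arXiv:1709.09688; S. Cléry, Y. Mambrini, K. A. Olive and S. Verner, arXiv:2112.15214.

[16] R. Schneider and W. Weil, *Stochastic and Integral Geometry* (Springer, 2008), Sec. 5.1.

[17] M. Riesz, Acta Math. **81**, 1 (1949).

[18] J. V. Lepore and R. N. Stuart, Phys. Rev. **94**, 1724 (1954).
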